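\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Amb}{\operatorname{Amb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Proj}{\mathcal{P}roj}
\newcommand{\Per}{\mathcal{P}er}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
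\numberwithin{equation}{subsection}

\begin{document}
\title{The existence of ambidextrous traces in ribbon categories and for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer, Kujawa and Patureau-Mirand constructed a generalized trace on the ideal generated by an object of a ribbon category, provided that the object admits an ambidextrous trace. We determine the finite groups for which a nonzero trace of this kind always exists. Every nonzero modular representation admits one if and only if the Sylow subgroups are cyclic or Klein four groups. For indecomposable representations the dihedral group of order eight is the only additional case. We also find the dimension of the space of traces on the ideal of negligible modules of every finite group. Finally, in characteristic other than two, we show that a ribbon tensor category with enough projectives and unbounded cohomology always contains a nonzero object with no nonzero ambidextrous trace.
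\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The categorical trace of a ribbon category vanishes on every proper ideal, and so do the link invariants built from it. Geer, Kujawa and Patureau-Mirand \cite{GKP1} introduced generalized traces on ideals as a replacement. Their main theorem reduces the construction of such a trace to a condition on one object: traces on the ideal $\ideal_J$ generated by $J$ correspond bijectively to \emph{ambidextrous traces} on $J$. These are the linear maps $\mt:\End(J)\to k$ which satisfy
\[
\mt(\tr_L(h))=\mt(\tr_R(h))\qquad\text{for all } h\in\End(J\otimes J).
\]
The theorem does not say when a nonzero $\mt$ exists. The question of which objects and ideals admit one is raised in \cite[Section 1.7]{GKP1}. In this paper we ask when the hypothesis that $J$ admits a nonzero ambidextrous trace can be dropped. For finite groups we give a complete answer.

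\subsection{}
The correspondence was extended to pivotal categories in \cite{GPV} and interpreted in terms of skein modules in \cite{CGP}. When $\End(J)=k$, a nonzero trace exists exactly when a certain summand of $J\otimes J^*$ is self-dual \cite{GKP2}. On the smallest nonzero ideal, that of projective objects, existence is equivalent to unimodularity \cite{BBG,GKP2,GKP3}. Traces on larger ideals have been obtained by pulling back along tensor functors (see \cite{BGR}) and from deformations \cite{HW}. In particular the largest proper ideal $\Neg$, that of negligible objects, has a nonzero trace in the nonsemisimple Deligne categories of symmetric groups \cite{CK} and in categories of quantum tilting modules \cite{HW}.

In the other direction, \cite[Section 8]{GKP1} exhibits simple $\mathfrak{sl}_2$-modules in positive characteristic with no nonzero ambidextrous trace. For the cyclic group of order $p$ and the Klein four group, \cite[Section 7]{GKP1} gives indecomposable modules on which one particular functional, the canonical one, is not ambidextrous. We know of no example in the literature of a nonzero module for a finite group on which every nonzero functional fails.

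\subsection{}
Let $k$ be an algebraically closed field. In this subsection $k$ has characteristic $p>0$, $G$ is a finite group of order divisible by $p$, and $P$ is a Sylow $p$-subgroup of $G$. All modules are finite dimensional. Our main result is the following.

\begin{theorem}\label{T:main}\leavevmode
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item every nonzero ideal of $kG$-modules admits a nonzero trace;
\item every nonzero $kG$-module admits a nonzero ambidextrous trace;
\item the ideal $\Neg$ admits a nonzero trace;
\item $P$ is cyclic or a Klein four group.
\end{enumerate}
\item Every indecomposable $kG$-module admits a nonzero ambidextrous trace if and only if $P$ is cyclic, a Klein four group, or dihedral of order $8$.
\end{enumerate}
\end{theorem}

For the groups in (1), then, the construction of \cite{GKP1} yields a nonzero trace on $\ideal_J$ for every $J\neq0$, and the class of groups cannot be enlarged. For the groups in (2) every simple module is ambidextrous.

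Here $\Neg$ consists of the modules whose indecomposable summands all have dimension divisible by $p$ \cite{BC}. We describe its traces more precisely.

\begin{theorem}\label{T:neg}
The space of traces on $\Neg$ is one dimensional if $P$ is cyclic, infinite dimensional if $P$ is a Klein four group, and zero in all other cases. If $P$ is neither a Klein four group nor dihedral, then $\Neg=\ideal_J$ for a single indecomposable module $J$.
\end{theorem}

\subsection{}
The obstruction is not special to groups. Let $\cat$ be a nonsemisimple ribbon tensor category over $k$ with enough projectives (see Section~\ref{SS:setup}). Write $\Omega$ for the Heller shift and $P_\unit$ for the projective cover of the unit object.

\begin{theorem}\label{T:general}
Suppose that every nonzero object of $\cat$ admits a nonzero ambidextrous trace. Then $\cat$ is unimodular and the following hold.
\begin{enumerate}
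\item If $\operatorname{char}k\neq2$ and $\Ext^m_\cat(\unit,\unit)\neq0$ for some $m>0$, then $\unit$ is periodic. In fact $\Omega^{2m}\unit\cong\unit$ if $m$ is even, and $\Omega^{2m+2}\unit\cong\unit$ if $m$ is odd.
\item If $\operatorname{char}k=2$ and $\cat$ is finite, then $\Omega^2\unit\cong\unit$ or $\Rad P_\unit/\Soc P_\unit$ is decomposable.
\end{enumerate}
\end{theorem}

In particular, if $\operatorname{char}k\ne2$ and the dimensions of the spaces $\Ext^m_\cat(\unit,\unit)$ are unbounded, then some nonzero object admits no nonzero ambidextrous trace. The braiding need not be symmetric, and cohomology need not be finitely generated.

\subsection{}
As in \cite{GKP1}, call $J$ \emph{absolutely irreducible} if $\End(J)=k$. One might hope that at least these modules are always ambidextrous for a finite group. This fails in every characteristic.

\begin{theorem}\label{T:brick}
Let $\operatorname{char}k=p>0$. Put $q=8$ if $p=2$ and $q=p^2$ if $p$ is odd. Then $\mathbb F_q\rtimes\mathbb F_q^\times$ has a module $J$ with $\End(J)=k$ which is not ambidextrous. Its dimension is $6$ if $p=2$ and $p^2$ if $p$ is odd.
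\end{theorem}

\subsection{}
Sections~\ref{S:stable}--\ref{S:neg} treat general categories. We rewrite a trace as a pairing between morphisms to and from $\unit$. We compute these pairings first for Carlson's modules attached to cohomology classes, and then along the Auslander--Reiten component of $\unit$. Section~\ref{S:groups} applies the results to finite groups.

Two questions are left open. The modules of Theorem~\ref{T:brick} have proper nonzero submodules, and we have not decided whether every \emph{simple} module of every finite group is ambidextrous. Also, for general $\cat$ Theorem~\ref{T:general} gives only necessary conditions.

\section{Ribbon categories and their stable categories}\label{S:stable}

This section fixes notation and collects the homological facts used later.

\subsection{Ribbon tensor categories and ideals}\label{SS:setup}
\emph{Throughout, $\cat$ is a nonsemisimple $k$-linear abelian ribbon category with enough projectives, finite dimensional morphism spaces, objects of finite length, and $\End(\unit)=k$.} It is \emph{finite} if it has finitely many simple objects up to isomorphism. We write $c$ for the braiding, $\theta$ for the twist, and $\tr_L,\tr_R$ for the partial traces. The duality morphisms we need are
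\[
b_V:\unit\to V\otimes V^*,\qquad b'_V:\unit\to V^*\otimes V,\qquad d'_V:V\otimes V^*\to\unit .
\]
The unit is simple and not projective, the tensor product is exact, and projective and injective objects coincide \cite[Chapters 4 and 6]{EGNO}. The categorical dimension $\dim_\cat$ is additive on short exact sequences, and the categorical trace vanishes on nilpotent endomorphisms \cite[Section 2.5]{GKP1}.

An \emph{ideal} is a full subcategory closed under retracts and under tensoring with arbitrary objects. We also require closure under finite direct sums. This is harmless, since a trace extends uniquely to direct sums by adding its values on the diagonal entries. The ideal $\ideal_J$ consists of the retracts of the objects $J\otimes X$. The projective objects form the smallest nonzero ideal $\Proj$.

An object $V$ is \emph{negligible} if $\unit\notin\ideal_V$. The negligible objects form the largest proper ideal $\Neg$. The composites $\unit\to V\otimes X\to\unit$ are exactly the categorical traces of endomorphisms of $V$. Hence an indecomposable $V$ is negligible if and only if $\dim_\cat V=0$. In particular projectives have dimension zero, so $\dim_\cat\Omega V=-\dim_\cat V$.

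\subsection{Tate cohomology}\label{SS:tate}
The stable category is the quotient of $\cat$ by the morphisms which factor through a projective. It is triangulated, with shift $\Sigma=\Omega^{-1}$ and an exact tensor product. We take $\Sigma^n\unit$ to have no projective summands. A nonzero morphism $\unit\to M$ which factors through a projective extends to an embedding of the injective hull of $\unit$ in $M$. Therefore
\[
R^n:=\Hom_\cat(\unit,\Sigma^n\unit)
\]
is also the space of stable morphisms. We have $R^0=k$ and $R^n=\Ext^n_\cat(\unit,\unit)$ for $n>0$. The ring $R=\bigoplus_{n\in\mathbb Z} R^n$ is graded commutative, and up to sign its product may be computed by composition or by tensor product \cite{SA}.

The category $\cat$ is \emph{unimodular} if $\Soc P_\unit\cong\unit$. This holds for group algebras. The next lemma is Tate duality.

\begin{lemma}\label{L:duality}
Suppose $\cat$ is unimodular. Then $R^{-1}\cong k$, and for each stably nonzero $v:\unit\to M$ there is $w:M\to\Sigma^{-1}\unit$ with $wv\neq0$. The product $R^n\times R^{-1-n}\to R^{-1}$ is a perfect pairing.
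\end{lemma}

\begin{proof}
We have $\Sigma^{-1}\unit=\Rad P_\unit$, whose socle is $\unit$. We may assume $M$ has no projective summands. Since $v$ is a monomorphism and $P_\unit$ is injective, the inclusion $\unit\to P_\unit$ equals $wv$ for some $w:M\to P_\unit$. This $w$ is not an epimorphism, so it has image in $\Rad P_\unit$. The last statement follows by applying this in degrees $n$ and $-1-n$.
\end{proof}

\subsection{Extensions of the unit}\label{SS:Y}
For $u\in R^n$, let $u_V:V\to\Sigma^n\unit\otimes V$ be the stable morphism $u\otimes\Id_V$. It is natural in $V$. We say that $u$ \emph{kills} $V$ if $u_V=0$. The objects killed by $u$ form an ideal. Since $R^n=\Ext^1_\cat(\unit,\Sigma^{n-1}\unit)$, the class $u$ defines an extension
\begin{equation}\label{E:Y}
0\to\Sigma^{n-1}\unit\xrightarrow{\,j_u\,}Y_u\xrightarrow{\,\ve_u\,}\unit\to0 .
\end{equation}
For a group algebra $Y_u$ is stably a shift of Carlson's module $L_u$.

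Tensor \eqref{E:Y} with $V$ and apply $\Hom(Z,-)$. The long exact sequence shows that $f:Z\to V$ factors through $\ve_u\otimes\Id_V$ if and only if $u_Vf=0$. We record three special cases (cf.\ \cite{CP}).

\begin{lemma}\label{L:Y}
Let $u\in R^n$.
\begin{enumerate}
\item The class $u$ kills $V$ if and only if $\ve_u\otimes\Id_V$ splits. In that case $V\in\ideal_{Y_u}$.
\item If $u$ kills $Z$, then every morphism $Z\to\unit$ factors through $\ve_u$.
\item If $v\in R^m$ and $uv=0$, then $v$ factors through $Y_u\otimes\Sigma^m\unit$.
\end{enumerate}
\end{lemma}

\section{Generalized traces and pairings}\label{S:pairings}

Here we put traces in a form suited to homological arguments.

\subsection{Traces}
A \emph{trace} on an ideal $\ideal$ is a family of linear maps $\mt_V:\End(V)\to k$, for $V\in\ideal$, such that
\[
\mt_{U\otimes W}(h)=\mt_U(\tr_R(h))\qquad\text{and}\qquad\mt_V(gf)=\mt_U(fg).
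\]
Here $U,V\in\ideal$, $W\in\cat$, $h\in\End(U\otimes W)$, $f:V\to U$ and $g:U\to V$. Write $\Tr(\ideal)$ for the space of traces on $\ideal$, and $\Amb(J)$ for the space of ambidextrous traces on $J$. We use the next theorem without further comment.

\begin{theorem}[{\cite[Theorems 3.3.1 and 3.3.2]{GKP1}}]
The map $\mt\mapsto\mt_J$ is an isomorphism $\Tr(\ideal_J)\to\Amb(J)$.
\end{theorem}

\subsection{Pairings}

\begin{definition}
A \emph{pairing} on $\ideal$ is a family of bilinear maps
\[
\langle\;,\;\rangle:\Hom(Z,\unit)\times\Hom(\unit,Z)\to k\qquad(Z\in\ideal)
\]
such that $\langle\beta f,\alpha\rangle=\langle\beta,f\alpha\rangle$ for all $\unit\xrightarrow{\alpha}Z\xrightarrow{f}Z'\xrightarrow{\beta}\unit$ with $Z,Z'\in\ideal$.
\end{definition}

A pairing is additive over direct sum decompositions of $Z$, so it is determined by its values on indecomposable objects. The following lemma is an algebraic form of the description of traces by the admissible skein module of a disk \cite{CGP}.

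\begin{lemma}\label{L:pairing}
The formulas
\[
\langle\beta,\alpha\rangle=\mt_Z(\alpha\beta)\qquad\text{and}\qquad\mt_V(f)=\langle d'_V,(f\otimes\Id)b_V\rangle
\]
give mutually inverse isomorphisms between traces on $\ideal$ and pairings on $\ideal$.
\end{lemma}

\begin{proof}
Let $\mt$ be a trace. The first formula defines a pairing by cyclicity. Since $\tr_R(b_Vd'_V)=\Id_V$, we have $\mt_{V\otimes V^*}((f\otimes\Id)b_Vd'_V)=\mt_V(f)$. Thus the second formula recovers $\mt$.

Conversely, define $\mt$ from a pairing. For $g:U\to V$ we have $d'_V(g\otimes\Id)=d'_U(\Id\otimes g^*)$ and $(\Id\otimes g^*)b_V=(g\otimes\Id)b_U$. Hence for $f:V\to U$,
\[
\mt_V(gf)=\langle d'_U(\Id\otimes g^*),(f\otimes\Id)b_V\rangle=\langle d'_U,(f\otimes g^*)b_V\rangle=\mt_U(fg).
\]
Next put $e=\Id_U\otimes d'_W\otimes\Id_{U^*}$. The partial trace condition follows from $d'_{U\otimes W}=d'_Ue$ and $e(h\otimes\Id)b_{U\otimes W}=(\tr_R(h)\otimes\Id)b_U$. Finally,
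\[
\mt_Z(\alpha\beta)=\langle d'_Z,(\Id\otimes\beta^*)\alpha\rangle=\langle d'_Z(\Id\otimes\beta^*),\alpha\rangle=\langle\beta,\alpha\rangle.\qedhere
\]
\end{proof}

All of our vanishing results rest on the following observation.

\begin{lemma}\label{L:vanish}
Fix a pairing on $\ideal$ and a nonsplit exact sequence $0\to M\xrightarrow{j}Y\xrightarrow{\ve}\unit\to0$ with $Y\in\ideal$.
\begin{enumerate}
\item Let $Z\in\ideal$, $\alpha:\unit\to Z$ and $f:Z\to Y$. Then $f\alpha=jv$ for a unique $v:\unit\to M$, and $\langle\ve f,\alpha\rangle=\langle\ve,jv\rangle$.
\item If $v:\unit\to M$ factors through an object of $\ideal$, then $\langle\ve,jv\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the sequence does not split, $\ve f\alpha=0$. This gives (1). If $v=v_2v_1$ is a factorization through an object of $\ideal$, then $\langle\ve,jv_2v_1\rangle=\langle\ve jv_2,v_1\rangle=0$.
\end{proof}

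\section{Ambidextrous traces and cohomology}\label{S:cohomology}

In this section we compute $\Amb(Y_u)$ from the ring $R$ and deduce Theorem~\ref{T:general}(1).

\subsection{Productive classes}
Following Carlson \cite{Ca}, call $u$ \emph{productive} if it kills $Y_u$.

\begin{proposition}\label{P:productive}
If $u\in R^n$ is nonzero and productive, then $\Amb(Y_u)\cong(uR^{n-1})^*$.
\end{proposition}

\begin{proof}
The class $u$ kills every $Z\in\ideal_{Y_u}$, so every $\beta:Z\to\unit$ has the form $\ve_uf$. By Lemma~\ref{L:vanish}(1), a pairing on $\ideal_{Y_u}$ is determined by the functional $v\mapsto\langle\ve_u,j_uv\rangle$ on $R^{n-1}$. By Lemmas~\ref{L:Y}(3) and~\ref{L:vanish}(2), this functional vanishes when $uv=0$. It is therefore of the form $v\mapsto\varphi(uv)$ with $\varphi\in(uR^{n-1})^*$.

Conversely, given $\varphi$, write $\beta=\ve_uf$ and $f\alpha=j_uv$, and set $\langle\beta,\alpha\rangle=\varphi(uv)$. Another choice of $f$ changes $v$ by $h\alpha$ for some $h:Z\to\Sigma^{n-1}\unit$. The product of $u$ and $h\alpha$ is $\pm(\Id\otimes h)u_Z\alpha=0$. So the formula is well defined, and it satisfies the axiom of a pairing.
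\end{proof}

Carlson \cite{Ca} proved that cohomology classes of even degree of a finite group are productive in odd characteristic. We need a braided version. As in \cite{Ya}, the proof uses the natural filtration of $Y_u\otimes Y_u$.

\begin{lemma}\label{L:even}
If $\operatorname{char}k\neq2$ and $n$ is even, then every $u\in R^n$ is productive.
\end{lemma}

\begin{proof}
Put $M=\Sigma^{n-1}\unit$, $Y=Y_u$ and $\ve=\ve_u$. The stable endomorphism ring of $M\otimes M$ is $k$, so $c_{M,M}$ is stably a scalar $\lambda$. By naturality the twist commutes with $\Sigma$, so $\theta_M$ is stably the identity. The identity $\tr_R(c_{M,M})=\theta_M$ now gives $\lambda\dim_\cat M=1$. As $n-1$ is odd, $\lambda=-1$.

The morphism $\pi=(\ve\otimes\Id,\Id\otimes\ve):Y\otimes Y\to Y\oplus Y$ gives an exact sequence
\[
0\to M\otimes M\to Y\otimes Y\xrightarrow{\;\pi\;}Y\times_\unit Y\to0 .
\]
By naturality $c_{Y,Y}$ acts on this sequence. It acts by $c_{M,M}$ on the left term and exchanges the factors of the right term. Pass to the generalized eigenobjects for the eigenvalue $1$. On the right we get the diagonal copy of $Y$. On the left we get a summand of $M\otimes M$ on which $c_{M,M}+1$ is both invertible and stably zero. This summand is projective, hence injective, so the new sequence splits. Thus there is $\Delta:Y\to Y\otimes Y$ with $\pi\Delta=(\Id,\Id)$. Now apply Lemma~\ref{L:Y}(1).
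\end{proof}

\subsection{Periodicity}

\begin{proof}[Proof of unimodularity and of part (1) of Theorem~\ref{T:general}]
Every morphism from a projective to $\unit$ factors through $P_\unit$. Hence a nonzero pairing on $\ideal_{P_\unit}=\Proj$ can exist only if $\Hom(\unit,P_\unit)\neq0$. So $\cat$ is unimodular.

Assume $\operatorname{char}k\neq2$. Let $n$ be any even integer and $0\neq u\in R^n$. Since $\Amb(Y_u)\neq0$, Proposition~\ref{P:productive} and Lemma~\ref{L:even} give $v\in R^{n-1}$ with $uv\neq0$. Lemma~\ref{L:duality} then gives $w\in R^{-2n}$ with $uvw\neq0$. So no nonzero element of $R^n$ is orthogonal to the subspace $R^{n-1}R^{-2n}$ of $R^{-n-1}$. By duality,
\[
R^{-n-1}=R^{n-1}R^{-2n}\qquad\text{for all even }n .
\]
Combining this equation with the one for $-n$ yields
\[
R^{-n-1}=R^{-n-1}\,R^{2n}R^{-2n}.
\]
If $R^n\neq0$, then $R^{-n-1}\neq0$, and so $R^{2n}R^{-2n}=R^0=k$. This makes $\unit$ a stable retract of the indecomposable object $\Sigma^{2n}\unit$. Hence $\Sigma^{2n}\unit\cong\unit$. Now take $n=m$ if $m$ is even, and $n=-m-1$ if $m$ is odd.
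\end{proof}

\section{The ideal of negligible objects}\label{S:neg}

\emph{In this section $\cat$ is finite and $\operatorname{char}k=p>0$.} The connection between dimensions and the almost split sequence of the trivial module goes back to \cite{AC,BC}. We use the first $p-1$ almost split sequences of the component of $\unit$.

\subsection{A generator for $\Neg$}
We need three standard facts \cite[Chapters V and X]{ARS}. The irreducible morphisms into an indecomposable object are the components of its minimal right almost split morphisms, and dually. Duality preserves almost split sequences, and so does $\Omega$ up to projective summands. The only almost split sequences with a projective summand in the middle term are
\begin{equation}\label{E:standard}
0\to\Rad Q\to Q\oplus\Rad Q/\Soc Q\to Q/\Soc Q\to0,
\end{equation}
where $Q$ is a nonsimple indecomposable projective.

\begin{proposition}\label{P:AR}
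Put $X_0=0$ and $X_1=\unit$. Suppose there are indecomposable nonprojective objects $X_2,\dots,X_p$ and almost split sequences
\begin{equation}\label{E:AR}
0\to\Omega^2X_i\to X_{i+1}\oplus\Omega^2X_{i-1}\to X_i\to0\qquad(1\le i<p).
\end{equation}
Then $\Neg=\ideal_{X_p}$. If moreover $\Omega^{2p-2}X_{p-1}\not\cong X_{p-1}$, then $\Tr(\Neg)=0$.
\end{proposition}

\begin{proof}
We first construct exact sequences
\begin{equation}\label{E:ray}
0\to\Omega^2X_{i-1}\xrightarrow{g_i}X_i\xrightarrow{\ve_i}\unit\to0\qquad(1\le i\le p)
\end{equation}
in which $g_i$ is irreducible for $i\geq2$. Take $\ve_1=\Id$. Given the sequence for some $i<p$, complete $g_i$ to a minimal right almost split morphism $(f_i,g_i):X_{i+1}\oplus\Omega^2X_{i-1}\to X_i$. Set $\ve_{i+1}=\ve_if_i$. This is an epimorphism, because $(f_i,g_i)$ is one and $\ve_ig_i=0$. Since $g_i$ is a monomorphism, the kernel $\Omega^2X_i$ of $(f_i,g_i)$ projects isomorphically onto the kernel of $\ve_{i+1}$. We take this projection as $g_{i+1}$. It is irreducible, being a component of a minimal left almost split morphism.

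We claim:
\begin{itemize}
\item[$(*)$] If $Z$ is indecomposable and not isomorphic to any of $X_1,\dots,X_{p-1}$, then every $\beta:Z\to\unit$ factors through $\ve_p$.
\end{itemize}
Indeed, suppose $\beta=\ve_i\beta_i$ with $i<p$. Then $\beta_i$ is not a split epimorphism, so $\beta_i=f_i\beta_{i+1}+g_i\gamma$ for some $\beta_{i+1}$ and $\gamma$. Hence $\beta=\ve_{i+1}\beta_{i+1}$, and $(*)$ follows by induction.

From \eqref{E:ray} we get $\dim_\cat X_i=i$. So $X_p$ is negligible and $X_1,\dots,X_{p-1}$ are not. If $V\in\Neg$, then $(*)$ applies to each indecomposable summand of $V\otimes V^*$, so $d'_V$ factors through $X_p$. Then $\Id_V=(d'_V\otimes\Id)(\Id\otimes b'_V)$ factors through $X_p\otimes V$. This proves $\Neg=\ideal_{X_p}$.

Next we show that $X_i^*\cong\Omega^{2-2i}X_i$. This is clear for $i=0,1$. Assume it for $i-1$ and $i$, where $i<p$. Dualizing \eqref{E:AR} and applying $\Omega^{-2i}$ to it give two almost split sequences starting at $\Omega^{2-2i}X_i$. Up to projectives their middle terms are
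\[
X_{i+1}^*\oplus\Omega^{2-2i}X_{i-1}\qquad\text{and}\qquad\Omega^{-2i}X_{i+1}\oplus\Omega^{2-2i}X_{i-1}.
\]
The statement for $i+1$ follows from the Krull--Schmidt theorem.

Now let $M=\Omega^2X_{p-1}$. Its dual is $\Omega^{2-2p}X_{p-1}$. This is not isomorphic to $X_{p-1}$ by hypothesis, nor to any $X_i$ with $i<p-1$ by dimension. Apply $(*)$ to $M^*$ and dualize. We find that every morphism $\unit\to M$ factors through the negligible object $X_p^*$. By $(*)$ again, every morphism from an object of $\Neg$ to $\unit$ factors through $\ve_p$. Lemma~\ref{L:vanish}, applied to \eqref{E:ray} with $i=p$, shows that every pairing on $\Neg$ is zero.
\end{proof}

\subsection{Characteristic two}

\begin{corollary}\label{C:two}
Suppose $p=2$, $\cat$ is unimodular, and $H=\Rad P_\unit/\Soc P_\unit$ is indecomposable. Then $\Neg=\ideal_H$. If $\Omega^2\unit\not\cong\unit$, then $\Tr(\Neg)=0$.
\end{corollary}

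\begin{proof}
Apply $\Omega$ to \eqref{E:standard} with $Q=P_\unit$. This gives an almost split sequence $0\to\Omega^2\unit\to\Omega H\to\unit\to0$. No projective summand occurs, since $H\neq0$ means that $\unit$ is not of the form $Q/\Soc Q$. Now use Proposition~\ref{P:AR} with $X_2=\Omega H$. We have $\ideal_{\Omega H}=\ideal_H$ because $\Omega^{\pm1}V$ is a retract of $V\otimes\Omega^{\pm1}\unit$ for every $V$.
\end{proof}

If $H=0$, then $\Omega\unit\cong\unit$. So the corollary proves Theorem~\ref{T:general}(2).

\section{Representations of finite groups}\label{S:groups}

From now on $\cat$ is the category of $kG$-modules, $p=\operatorname{char}k$ divides $|G|$, and $P$ is a Sylow $p$-subgroup. We write $\Neg_G$ when the group must be specified. Our reference for vertices, sources and cohomology is \cite{Ben}.

\subsection{Induction}
Let $H\le G$, and let $\ideal$ be an ideal of $kH$-modules. By the projection formula, the summands of the modules $\Ind_H^GZ$ with $Z\in\ideal$ form an ideal $\ideal^G$.

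\begin{lemma}\label{L:ind}\leavevmode
\begin{enumerate}
\item If $\Tr(\ideal)=0$, then $\Tr(\ideal^G)=0$.
\item For every $kH$-module $Y$, $(\ideal_Y)^G=\ideal_{\Ind Y}$. If $J$ is a summand of $\Ind Y$ and $Y$ is a summand of $J|_H$, then $(\ideal_Y)^G=\ideal_J$. If $Y$ is indecomposable, there is an indecomposable $J$ with these properties.
\item For every $kG$-module $V$, $(\ideal_{V|_H})^G\subseteq\ideal_V$, with equality if $H=P$.
\item A $kG$-module $V$ is negligible if and only if $V|_P$ is, and $(\Neg_P)^G=\Neg_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Frobenius reciprocity gives isomorphisms $\alpha\mapsto\tilde\alpha$ from $\Hom_H(k,Z)$ to $\Hom_G(k,\Ind Z)$, and $\beta\mapsto\tilde\beta$ from $\Hom_H(Z,k)$ to $\Hom_G(\Ind Z,k)$. Both are natural in $Z$. So a pairing on $\ideal^G$ gives a pairing $(\beta,\alpha)\mapsto\langle\tilde\beta,\tilde\alpha\rangle$ on $\ideal$, and is determined by it. This proves (1).

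Every $kH$-module $W$ is a summand of $(\Ind W)|_H$. Hence $\Ind(Y\otimes W)$ is a summand of $\Ind Y\otimes\Ind W$, which gives the first claim of (2). Taking $W=Y$ and using Krull--Schmidt gives the last claim. The middle claim and (3) follow from $\Ind(V|_H)\cong V\otimes k[G/H]$, since $k$ is a summand of $k[G/P]$.

If $Z\in\Neg_P$, then $\tilde\beta\tilde\alpha=[G:P]\beta\alpha=0$ for all $\alpha,\beta$. So $(\Neg_P)^G$ is proper. If $V|_P$ is not negligible, then $k[G/P]\in\ideal_V$ by (3), so $V$ is not negligible. As $V$ is a summand of $\Ind(V|_P)$, (4) follows.
\end{proof}

\subsection{Cyclic Sylow subgroups}
For a $G$-set $X$, let $\ve:kX\to k$ be the augmentation, and let $\iota:k\to kX$ send $1$ to the sum of the elements of $X$. The pairing below is the familiar form on images of the transfer (cf.\ \cite{BR}).

\begin{proposition}\label{P:transfer}
For $Q\le G$, evaluation at $(\ve,\iota)$ is an isomorphism from the space of pairings on $\ideal_{k[G/Q]}$ to $k$. If $J$ is indecomposable with a source of dimension prime to $p$, then $\dim\Amb(J)=1$.
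\end{proposition}

\begin{proof}
The ideal consists of the $Q$-projective modules. Let $Z$ be one of them. Every $\beta:Z\to k$ factors through $\ve$, because $\ve$ splits over $Q$. Since $\iota$ spans $\Hom_G(k,k[G/Q])$, evaluation is injective.

By Higman's criterion, any $\alpha:k\to Z$ and $\beta:Z\to k$ can be written as
\[
\alpha(1)=\sum_{g\in G/Q}gz,\qquad\beta=\sum_{g\in Q\backslash G}\beta_0\circ g,
\]
with $z\in Z^Q$ and $\beta_0\in\Hom_Q(Z,k)$. The function $g\mapsto\beta_0(gz)$ is constant on each double coset $QgQ$, and a double coset contains equally many left and right cosets. Hence $\beta(z)=\beta_0(\alpha(1))$. This scalar therefore depends on neither $z$ nor $\beta_0$, and $\langle\beta,\alpha\rangle=\beta(z)$ defines a pairing with $\langle\ve,\iota\rangle=1$.

If $J$ has vertex $Q$ and a source $S$ of dimension prime to $p$, then $\ideal_S=\ideal_k$. So $\ideal_J=\ideal_{k[G/Q]}$ by Lemma~\ref{L:ind}(2).
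\end{proof}

\begin{corollary}\label{C:cyclic}
If $P$ is cyclic, every nonzero ideal is generated by one indecomposable module and has a one dimensional space of traces.
\end{corollary}

\begin{proof}
An indecomposable module for a cyclic $p$-group is a Jordan block. If its size is divisible by $p$, it is induced from the subgroup of index $p$. So all sources have dimension prime to $p$, and an indecomposable $kG$-module with vertex $Q$ generates $\ideal_{k[G/Q]}$. The subgroups of $P$ form a chain. Hence a nonzero ideal is generated by any of its indecomposables whose vertex is largest.
\end{proof}

\subsection{Periodic modules}
\emph{In Sections~6.3--6.6 we assume $p=2$.} The variety $\V_G(M)$ is the zero set of the homogeneous classes in $H^*(G,k)$ which kill $M$. Its dimension is the complexity of $M$. We use the following facts \cite[II, Chapter 5]{Ben}.
\begin{itemize}
\item $M$ is projective if and only if $\V_G(M)=\{0\}$. We have $\V_G(M\otimes N)=\V_G(M)\cap\V_G(N)$. If this intersection is $\{0\}$, there are no nonzero stable morphisms $M\to N$.
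\item For $\zeta$ of positive degree, $\V_G(Y_\zeta)$ is the zero set of $\zeta$. So $\zeta_M$ is invertible if and only if this zero set meets $\V_G(M)$ only in $0$.
\item For $H\le G$, $\V_H(M|_H)$ is the preimage of $\V_G(M)$ under the finite map given by restriction, and $\V_G(\Ind Y)$ is the image of $\V_H(Y)$. The complexity of $M$ is attained on some elementary abelian subgroup.
\item The variety of an indecomposable module of complexity one is a line.
\end{itemize}
Let $\Per$ be the ideal of modules of complexity at most one.

\begin{proposition}\label{P:periodic}
Let $J$ be indecomposable of complexity one, and put $L=\V_G(J)$. Suppose $\sigma\in H^{n-1}(G,k)$ does not kill $J$, and $\zeta\in H^n(G,k)$ does not vanish on $L$. Then there is a pairing on $\Per$ which is nonzero on $\ideal_J$ and vanishes on every indecomposable whose variety is not $L$.
\end{proposition}

\begin{proof}
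If $\V_G(Z)\subseteq L$, then $\zeta_Z$ is invertible and we put
\[
\rho_Z=(\Sigma^{-1}\zeta_Z)^{-1}\sigma_Z:Z\to\Sigma^{-1}Z.
\]
This stable morphism is natural in $Z$. In the stable category, $\Per$ is the direct sum of its subcategories supported on the various lines. So $\rho$ extends, by zero on the other lines, to a natural transformation on $\Per$. Then
\[
\langle\beta,\alpha\rangle=(\Sigma^{-1}\beta)\,\rho_Z\,\alpha\in R^{-1}\cong k
\]
is a pairing with the stated vanishing property. For $Z=J\otimes J^*$, the morphism $\sigma_Zb_J$ is adjoint to $\sigma_J$ and so is stably nonzero. Hence $\rho_Zb_J\neq0$. Lemma~\ref{L:duality} provides $\beta$ with $\langle\beta,b_J\rangle\neq0$.
\end{proof}

\subsection{The Klein four group}
Let $E$ be a Klein four group, and write $H^*(E,k)=k[s,t]$ with $s,t\in H^1(E,\mathbb F_2)$. Let $\omega$ be a primitive cube root of unity, and put
\[
\ell_\pm=s+\omega^{\pm1}t,\qquad q_2=\ell_+\ell_-=s^2+st+t^2,\qquad q_3=st(s+t).
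\]
The classes $q_2$ and $q_3$ are invariant under $\operatorname{Aut}(E)$. The classes $\ell_\pm^3$ are invariant under its subgroup of order three.

The nonprojective indecomposable $kE$-modules are the $\Omega^nk$, of odd dimension and complexity two, and the modules $V_n(\lambda)$ with $\lambda\in k\cup\{\infty\}$, of dimension $2n$ and complexity one. Thus $\Neg_E=\Per$. We use two consequences of Conlon's tensor product formulas, recorded in \cite[Section 7.2]{GKP1}.
\begin{itemize}
\item For $\lambda\in\{0,1,\infty\}$, the only nonprojective indecomposable in $\ideal_{V_1(\lambda)}$ is $V_1(\lambda)$.
\item For other $\lambda$ there are two, $V_1(\lambda)$ and $V_2(\lambda)\cong V_1(\lambda)\otimes V_1(\lambda)$, and they generate the same ideal.
\end{itemize}

\begin{lemma}\label{L:klein}
Let $S$ be an indecomposable $kE$-module of complexity one. Then $q_2$ does not kill $S$. If $S$ has vertex $E$, then $q_3$ does not kill $S$.
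\end{lemma}

\begin{proof}
Suppose a nonzero $\ell\in H^1(E,k)$ kills $S$. The module $Y_\ell$ is some $V_1(\lambda)$, and $S\in\ideal_{Y_\ell}$. By the facts above $\ideal_S=\ideal_{Y_\ell}$, so $\ell$ kills $Y_\ell$. Then $Y_\ell\otimes Y_\ell$ is decomposable, which forces $\lambda\in\{0,1,\infty\}$. That is, $\ell$ is a multiple of $s$, $t$ or $s+t$, and $S\cong Y_\ell\cong k[E/\ker\ell]$.

Each of $q_2,q_3$ is a product of pairwise nonproportional linear forms. At most one of these fails to act invertibly on $S$. So if the product kills $S$, then so does one of its factors. The lemma follows.
\end{proof}

\begin{proposition}\label{P:klein}
If $P=E$, then every nonzero ideal of $kG$-modules admits a nonzero trace, and $\Tr(\Neg_G)$ is infinite dimensional.
\end{proposition}

\begin{proof}
Since $E$ is abelian, $H^*(G,k)=H^*(E,k)^{N_G(E)}$. The group $N_G(E)/C_G(E)$ has odd order, so this ring contains $q_2$ and $\ell_\pm^3$. Also $\Neg_G=\Per$ by Lemma~\ref{L:ind}(4).

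Let $J\in\Neg_G$ be indecomposable and not projective. Choose an indecomposable summand $S$ of $J|_E$ of complexity one. Then $\V_G(J)$ is the image of $\V_E(S)$, so one of $\ell_\pm^3$ does not vanish on it. Take this class as $\zeta$, and take $\sigma=q_2$. By Lemma~\ref{L:klein} and Proposition~\ref{P:periodic} we obtain a trace on $\Neg_G$ which is nonzero on $\ideal_J$.

This deals with every nonzero ideal other than $\Proj$ and $\cat$, and those two are covered by Proposition~\ref{P:transfer}. Traces attached to different lines are linearly independent. Infinitely many lines occur as varieties of summands of the modules $\Ind_E^GY_\ell$.
\end{proof}

\subsection{Dihedral groups}
Let $D$ be a dihedral $2$-group of order at least $8$, generated by involutions $x$ and $y$. Let $\xi,\eta$ be the basis of $H^1(D,k)=\Hom(D,k)$ dual to $x,y$. Then $\xi\eta=0$.

Every indecomposable $kD$-module of even dimension is free over $\langle x\rangle$ or over $\langle y\rangle$. This follows from Ringel's classification \cite{Ri}; see also \cite[Section 3]{Cr}. Band modules and the regular module are free over both subgroups. In a string the edges are labelled alternately by $x-1$ and $y-1$. So if the number of vertices is even, one of the two labels gives a perfect matching.

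\begin{proposition}\label{P:dihedral}
We have $\Tr(\Neg_D)=0$ and $\Amb(Y_{\xi^2}\oplus Y_{\eta^2})=0$.
\end{proposition}

\begin{proof}
Fix a pairing on $\Neg_D$, an indecomposable $Z\in\Neg_D$, and morphisms $\alpha:k\to Z$ and $\beta:Z\to k$. By symmetry we may assume $Z$ is free over $\langle x\rangle$. Then $\V_D(Z)$ does not contain the line defined by $\langle x\rangle$. So $Z$ is killed by a class $\zeta$ of some degree $n>0$ whose restriction to $\langle x\rangle$ is nonzero. The restriction of $\xi\zeta$ is also nonzero. Thus $Y_\zeta$ and $Y_{\xi\zeta}$ are free over $\langle x\rangle$, and hence negligible.

By Lemmas~\ref{L:Y}(2) and~\ref{L:vanish}(1), $\langle\beta,\alpha\rangle=\langle\ve_\zeta,j_\zeta v\rangle$ for some $v\in R^{n-1}$. The extension \eqref{E:Y} for $\xi\zeta$ is the pushout of the one for $\zeta$ along a morphism $\Sigma^{n-1}k\to\Sigma^nk$ representing $\xi$. The resulting morphism $Y_\zeta\to Y_{\xi\zeta}$ gives
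\[
\langle\ve_\zeta,j_\zeta v\rangle=\langle\ve_{\xi\zeta},j_{\xi\zeta}(\xi v)\rangle.
\]
As $\eta\xi v=0$, the morphism $\xi v$ factors through $Y_\eta\otimes\Sigma^nk$. This module is negligible, since $Y_\eta$ is indecomposable of dimension two. So $\langle\beta,\alpha\rangle=0$ by Lemma~\ref{L:vanish}(2).

For the second statement we use Langer's criterion: in characteristic two, a nonzero $u\in H^n(D,\mathbb F_2)$ is productive if and only if $Sq^{n-1}u$ is a multiple of $u$ \cite[Corollary 1.4]{Ya}. So $\xi^2$ and $\eta^2$ are productive. Let $\ideal$ be the ideal generated by $Y_{\xi^2}\oplus Y_{\eta^2}$. An indecomposable $Z\in\ideal$ lies in $\ideal_{Y_u}$ for $u=\xi^2$ or $u=\eta^2$, and is killed by this $u$. So every value of a pairing on $Z$ has the form $\langle\ve_u,j_uv\rangle$ with $v\in R^1=k\xi\oplus k\eta$. Since $\eta^2\xi=\xi^2\eta=0$, both $\xi$ and $\eta$ factor through objects of $\ideal$. Hence the pairing is zero.
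\end{proof}

When $|D|=8$, write $z$ for the central involution and $E_x=\langle x,z\rangle$, $E_y=\langle y,z\rangle$ for the two Klein four subgroups. Then
\[
H^*(D,k)=k[\xi,\eta,w]/(\xi\eta),\qquad\deg w=2.
\]
Let $s,t\in H^1(E_x,k)$ be dual to $x,z$. On $E_x$ the classes $\xi,\eta,w$ restrict to $s$, $0$ and $t(s+t)$. The situation for $E_y$ is symmetric.

\begin{corollary}\label{C:sixteen}
If $P$ is dihedral of order at least $16$, then $\Amb(J)=0$ for some indecomposable $kG$-module $J$.
\end{corollary}

\begin{proof}
Choose involutions $x,g\in P$ generating a group of order $16$. Put $y=gxg$ and $D=\langle x,y\rangle$, so that $|D|=8$. Conjugation by $g$ exchanges $\xi$ and $\eta$, so $\Ind_D^GY_{\xi^2}\cong\Ind_D^GY_{\eta^2}$. By Proposition~\ref{P:dihedral} and Lemma~\ref{L:ind}, the ideal $(\ideal_{Y_{\xi^2}})^G$ has no nonzero trace. By Lemma~\ref{L:ind}(2), it remains to show that $Y_{\xi^2}$ has only one nonprojective indecomposable summand.

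The module $Y_{\xi^2}$ is free over $\langle x\rangle$, so all its summands have even dimension. Its restriction to $E_y=\ker\xi$ is the sum of $k$, $\Sigma k$ and a free module. The two summands of odd dimension must therefore occur in the restriction of the same indecomposable summand of $Y_{\xi^2}$. Any other summand is free over $E_y$. Its variety lies in the zero set of $\xi$, which is the image of the variety of $E_y$. So it is projective.
\end{proof}

\subsection{Dihedral Sylow subgroups of order eight}

\begin{proposition}\label{P:eight}
If $P=D$ is dihedral of order $8$, then $\Amb(J)\neq0$ for every indecomposable $kG$-module $J$.
\end{proposition}

\begin{proof}
By Alperin's fusion theorem, $G$-conjugation in $D$ is generated by inner automorphisms of $D$ and automorphisms of $E_x$ and $E_y$. In particular $E_x$ and $E_y$ are not conjugate in $G$. The classes
\[
\sigma_2=w+\xi^2+\eta^2,\qquad\sigma_3=(\xi+\eta)w
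\]
restrict to the invariants $q_2$ and $q_3$ on both $E_x$ and $E_y$. They are therefore stable, and lie in $H^*(G,k)$.

Let $J$ have vertex $Q\le D$ and source $S$. Then $\V_G(J)$ is the image of $\V_Q(S)$, and a class which kills $J$ kills $S$. By Proposition~\ref{P:transfer} we may assume $\dim S$ is even. Then $Q$ is not cyclic, and there are three cases.

\smallskip
\noindent\textbf{Case I:} $Q$ is a Klein four group. Then $S$ has complexity one. By Lemma~\ref{L:klein}, neither $\sigma_2$ nor $\sigma_3$ kills $J$. They do not both vanish on $\V_G(J)$, because $q_2$ and $q_3$ are coprime. So Proposition~\ref{P:periodic} applies with $(\sigma,\zeta)=(\sigma_2,\sigma_3)$ or $(\sigma_3,\sigma_2^2)$.

\smallskip
\noindent\textbf{Case II:} $Q=D$ and $S$ has complexity one. For $u\in\{\xi,\eta,\xi+\eta\}$ we have $Y_u=k[D/\ker u]$. Since $S$ has vertex $D$, Lemma~\ref{L:Y}(1) shows that none of these classes kills $S$. As $\xi\eta=0$, neither $\xi$ nor $\eta$ acts invertibly on $S$. So both vanish on the line $\V_D(S)$, and therefore $w$ and $\sigma_2$ do not. Thus $w$ acts invertibly on $S$, and $\sigma_3$ does not kill $S$. Proposition~\ref{P:periodic} applies with $(\sigma,\zeta)=(\sigma_3,\sigma_2^2)$.

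\smallskip
\noindent\textbf{Case III:} $Q=D$ and $S$ has complexity two. We may assume $S$ is free over $\langle x\rangle$. Then $S|_{E_x}$ has complexity at most one, so $S|_{E_y}$ has complexity two. Hence $J|_{E_y}$ is not negligible, and $k[G/E_y]\in\ideal_J$ by Lemma~\ref{L:ind}(3).

Consider the Mackey decomposition of $(\Ind_D^GS)|_{E_x}$. The only conjugate of $E_x$ contained in $D$ is $E_x$. So each term is either a twist of $S|_{E_x}$ or is induced from a subgroup of order at most two. Therefore restriction maps $\ideal_J$ into $\Neg_{E_x}$.

Take the pairing on $\Neg_{E_x}$ attached to $k[E_x/\langle z\rangle]$ in the proof of Proposition~\ref{P:klein}, and pull it back to $\ideal_J$. By Proposition~\ref{P:transfer}, its value $\kappa=\langle\ve,\iota\rangle$ on $k[E_x/\langle z\rangle]$ is nonzero. It vanishes on $k[E_x/C]$ for every other proper subgroup $C$.

The group $E_x$ has no fixed point on $G/E_y$. So the value of $\langle\ve,\iota\rangle$ on $k[G/E_y]$ is $m\kappa$, where $m$ is the number of $E_x$-orbits with stabilizer $\langle z\rangle$. Writing $z^G$ for the conjugacy class of $z$, we have
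\[
m=\frac12\,\bigl|(G/E_y)^z\bigr|=\frac{|C_G(z)|}{8}\,\bigl|z^G\cap E_y\bigr| .
\]
The first factor on the right is odd, because $D\le C_G(z)$. The second is $1$ or $3$, because $y$ and $yz$ are conjugate. So $m$ is odd and the pairing is nonzero.
\end{proof}

\subsection{The remaining groups}

\begin{proposition}\label{P:rest}
Suppose $P$ is not cyclic, not a Klein four group, and not dihedral. Then $\Neg_P$ is generated by one indecomposable module, and $\Tr(\Neg_P)=0$.
\end{proposition}

\begin{proof}
For such $P$, Webb proved that $\Rad kP/\Soc kP$ is indecomposable \cite[Theorem E]{We}. Since $P$ is not cyclic, $\dim\Omega^2k>1$. So for $p=2$ the result follows from Corollary~\ref{C:two}.

Let $p$ be odd. Then $kP$ is wild, so by Erdmann's theorem every component of its stable Auslander--Reiten quiver has tree class $A_\infty$ \cite[Theorem 1]{Er}. By Webb's theorem and \eqref{E:standard}, both $\Omega^{-1}k$ and $k$ lie at the ends of their components. The Auslander--Reiten translate is $\Omega^2$. So the sectional path $X_p\to\dots\to X_1=k$ gives almost split sequences \eqref{E:AR}. No projective summand occurs in them. Indeed, that would require $X_i\cong\Omega^{-1}k$, which forces $i=1$ and $|P|=2$.

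The dimension of $X_{p-1}$ is prime to $p$. So its complexity is the $p$-rank of $P$, which is at least two. Hence $X_{p-1}$ is not periodic, and Proposition~\ref{P:AR} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:neg}]
The cyclic and Klein four cases are Corollary~\ref{C:cyclic} and Proposition~\ref{P:klein}. In all other cases $\Tr(\Neg_P)=0$ by Propositions~\ref{P:dihedral} and~\ref{P:rest}. So $\Tr(\Neg_G)=0$ by Lemma~\ref{L:ind}(1),(4). The statement on generators follows from Corollary~\ref{C:cyclic}, Proposition~\ref{P:rest} and Lemma~\ref{L:ind}(2),(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In (1), (d) implies (a) by Corollary~\ref{C:cyclic} and Proposition~\ref{P:klein}. Clearly (a) implies (b) and (c). Suppose (d) fails. Then (c) fails by Theorem~\ref{T:neg}. If $P$ is not dihedral, the same theorem gives an indecomposable $J$ with $\Amb(J)=0$. If $P$ is dihedral, then $\Amb(\Ind_P^G(Y_{\xi^2}\oplus Y_{\eta^2}))=0$ by Proposition~\ref{P:dihedral} and Lemma~\ref{L:ind}. So (b) fails.

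These arguments also prove (2) unless $P$ is dihedral of order at least $8$. That case is settled by Proposition~\ref{P:eight} and Corollary~\ref{C:sixteen}.
\end{proof}

\subsection{Absolutely irreducible modules}

\begin{proof}[Proof of Theorem~\ref{T:brick}]
Write $G=P\rtimes T$ with $P=\mathbb F_q$ and $T=\mathbb F_q^\times$. The simple $kG$-modules are the characters of $T$. The projective cover $P_\unit$ of $k$ is the permutation module on $\mathbb F_q$. It contains the trivial character of $T$ twice and every other character once.

We use two observations. First, an indecomposable $kG$-module which is multiplicity free over $T$ has only scalar endomorphisms, since its endomorphism ring is local and consists of diagonal matrices. Second, $\Amb(J|_P)=0$ implies $\Amb(J)=0$, by Lemma~\ref{L:ind}(1),(3).

Let $p=2$ and $J=\Rad P_\unit/\Soc P_\unit$, of dimension $6$. Its restriction to $P$ is $\Rad kP/\Soc kP$, which is indecomposable by Webb's theorem. As $J$ is multiplicity free, $\End(J)=k$. Corollary~\ref{C:two} gives $\Amb(J|_P)=0$.

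Let $p$ be odd. The space $H^1(P,k)$ has a basis $x_1,x_2$ on which $T$ acts by characters $\psi,\psi^p$, where $\psi$ has order $p^2-1$. The class $u=x_1x_2$ is nonzero, and $uH^1(P,k)=0$. So $\Amb(Y_u)=0$ by Proposition~\ref{P:productive} and Lemma~\ref{L:even}.

Put $\chi=\psi^{-1-p}$ and $M=(P_\unit/\Soc P_\unit)\otimes\chi$. Then $u$ defines a class in
\[
\Ext^1_G(k,M)=(H^2(P,k)\otimes\chi)^T .
\]
Let $0\to M\to J\to k\to0$ be the corresponding extension. Then $\dim J=p^2$ and $J|_P\cong Y_u$, so $\Amb(J)=0$.

It remains to compute $\End(J)$. The module $M$ is multiplicity free and has head $\chi$, which is nontrivial. Its socle is $H^1(P,k)\otimes\chi=\psi^{-p}\oplus\psi^{-1}$. Hence $\End(M)=k$ and $\Hom(M,k)=\Hom(k,M)=0$. Any endomorphism of $J$ therefore preserves $M$ and acts on it by a scalar. After this scalar is subtracted, it factors through a morphism $k\to J$. Since the extension does not split, that morphism has image in $M$ and so is zero. Thus $\End(J)=k$.
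\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AC]{AC} M. Auslander and J. F. Carlson, \emph{Almost-split sequences and group rings}, J. Algebra \textbf{103} (1986), 122--140.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[Ben]{Ben} D. J. Benson, \emph{Representations and cohomology I, II}, 2nd ed., Cambridge University Press, 1998.

\bibitem[BC]{BC} D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

\bibitem[BGR]{BGR} J. Berger, A. M. Gainutdinov and I. Runkel, \emph{Non-semisimple link and manifold invariants for symplectic fermions}, arXiv:2307.06069.

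\bibitem[BR]{BR} M. Brou\'e and G. R. Robinson, \emph{Bilinear forms on $G$-algebras}, J. Algebra \textbf{104} (1986), 377--396.

\bibitem[Ca]{Ca} J. F. Carlson, \emph{Products and projective resolutions}, Proc. Sympos. Pure Math. \textbf{47} (1987), 399--408.

\bibitem[CP]{CP} J. F. Carlson and C. Peng, \emph{Relative projectivity and ideals in cohomology rings}, J. Algebra \textbf{183} (1996), 929--948.

\bibitem[CK]{CK} J. Comes and J. R. Kujawa, \emph{Modified traces on Deligne's category $\operatorname{Rep}(S_t)$}, arXiv:1103.2082.

\bibitem[CGP]{CGP} F. Costantino, N. Geer and B. Patureau-Mirand, \emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem[Cr]{Cr} D. A. Craven, \emph{On the tensor products of modules for dihedral $2$-groups}, arXiv:0801.2723.

\bibitem[Er]{Er} K. Erdmann, \emph{On Auslander--Reiten components for group algebras}, J. Pure Appl. Algebra \textbf{104} (1995), 149--160.

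\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem[GKP1]{GKP1} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. (N.S.) \textbf{17} (2011), 453--504; arXiv:1001.0985.

\bibitem[GKP2]{GKP2} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Ambidextrous objects and trace functions for nonsemisimple categories}, Proc. Amer. Math. Soc. \textbf{141} (2013); arXiv:1106.4477.

\bibitem[GKP3]{GKP3} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022).

\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand and A. Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. \textbf{4} (2013), 91--124.

\bibitem[HW]{HW} T. Heidersdorf and H. Wenzl, \emph{Generalized negligible morphisms and their tensor ideals}, arXiv:1912.09457.

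\bibitem[Ri]{Ri} C. M. Ringel, \emph{The indecomposable representations of the dihedral $2$-groups}, Math. Ann. \textbf{214} (1975), 19--34.

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2241--2246.

\bibitem[We]{We} P. J. Webb, \emph{The Auslander--Reiten quiver of a finite group}, Math. Z. \textbf{179} (1982), 97--121.

\bibitem[Ya]{Ya} E. Yal\c{c}\i n, \emph{Productive elements in group cohomology}, Homology Homotopy Appl. \textbf{13} (2011); arXiv:1101.3834.

\end{thebibliography}

\end{document}
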